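\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vis}{\partial_{\mathrm{vis}}}
\DeclareMathOperator{\Leb}{Leb}

\title[IPVT for arbitrary Finsler metrics]{Ideal Poisson--Voronoi tessellations for arbitrary invariant Finsler metrics}
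\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polyhedral Finsler metric on a symmetric space of non-compact type, Davalo--Riestenberg--Wienhard constructed an ideal Poisson--Voronoi tessellation and proved that its sides are either all bounded or all unbounded. We remove the polyhedral hypothesis. For every invariant Finsler metric we describe all low-intensity limits of the Poisson--Voronoi tessellations, and show that their sides are governed by an integer $q$ read off from the dual unit ball. Sides are bounded when $q=0$. Otherwise any two cells meet along a side which follows a $q$-dimensional flat and has growth of degree $q$. Sides with an unbounded connected component exist exactly when $q\ge2$, and three cells always have bounded intersection.

In contrast, uniqueness of the limit does not extend: it holds for all invariant Finsler metrics if and only if the rank is at most two.
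\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A countable family $\Pi$ of continuous functions on a space $X$ defines \emph{Voronoi cells}
\begin{equation}\label{eq:cell}
\cC_h=\{x\in X\mid h(x)\le h'(x)\text{ for all }h'\in\Pi\},\qquad h\in\Pi .
\end{equation}
The intersection of two distinct cells is called a \emph{side}. If $\Pi$ consists of the distance functions to the points of a Poisson process, the cells form a Poisson--Voronoi tessellation. An \emph{ideal Poisson--Voronoi tessellation} (IPVT) is a limit in law of these tessellations along a sequence of intensities tending to zero.

Such limits appear in the work of Budzinski--Curien--Petri on Cheeger constants \cite{BCP}. They were constructed on real hyperbolic spaces by D'Achille--Curien--Enriquez--Lyons--\"Unel \cite{DCELU}, who showed that the sides are bounded. For the Riemannian metric on a symmetric space of higher rank, Fr\k{a}czyk--Mellick--Wilkens \cite{FMW} identified the limiting process of horofunctions and discovered that any two cells share an unbounded side. This is the geometric input of their theorem on fixed price. D'Achille \cite{DA} treated the $\ell^1$ metric on $\mathbb H^2\times\mathbb H^2$. D'Achille--Khezeli \cite{DK} gave a general convergence criterion and deduced the convergence of the tessellations themselves in the Riemannian case.

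Davalo--Riestenberg--Wienhard \cite{DRW} then showed that both behaviors occur on every symmetric space of higher rank. For each \emph{polyhedral} invariant Finsler metric they found a unique limiting process, carried by one orbit of horofunctions. They proved that the sides are all bounded or all unbounded, according to an explicit condition on one face of the unit ball. Their proof rests on a classification of the horofunctions into finitely many orbits. For a general norm, even the horofunctions of a single flat can be much more complicated \cite{Wal}.

\medskip

In this article we treat all invariant Finsler metrics. The dichotomy survives, with a different criterion and in a more precise form, while the uniqueness of the limit does not. We now state the results.

\subsection{A face of the dual ball}\label{subsec:face}
Let $\X=G/K$ be a symmetric space of non-compact type and rank $r$, with Cartan subspace $\fa$ and Weyl group $W$. Let $w_0\in W$ be the longest element and $\rho\in\fa^*$ the half sum of the positive roots, with multiplicities. An invariant Finsler metric $d^N$ on $\X$ is given by a $W$-invariant, possibly asymmetric, norm $N$ on $\fa$. Let $B$ be its unit ball and $B^*=\{\lambda\in\fa^*\mid\lambda\le N\}$ the dual ball. Scaling $N$ does not change Voronoi cells, so we assume throughout that
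\[
\max_B\rho=1,\qquad\text{that is,}\qquad\rho\in\partial B^*.
\]
Let $F=\{a\in B\mid\rho(a)=1\}$. Let $E$ be the closed face of $B^*$, not necessarily exposed, which contains $\rho$ in its relative interior. We set
\[
L=\bigcap_{\lambda\in E}\ker\lambda,\qquad Q=L\cap w_0L,\qquad q=q(N)=\dim Q .
\]
The face $F$ lies in a translate of $L$, so $\dim E+\dim F\le r-1$. For a polyhedral norm equality holds, and the criterion of \cite{DRW} for bounded sides, which is stated in terms of $F$, reads $q=0$. In general $F$ is not the relevant face. For instance, for the Riemannian metric $F$ is a point while $q=r-1$.

\subsection{The low-intensity limits}
In Section \ref{sec:horo} we blow up $B$ at a point of $F$, at rates that depend on the direction. The limits are convex functions $\Psi$, which we call the \emph{profiles} of $N$. Each profile defines an explicit $G$-invariant measure $\mu_\Psi$ on the space of horofunctions, see \eqref{eq:mu}. Let $\cV_\Psi$ be the tessellation \eqref{eq:cell} of a Poisson process with intensity $\mu_\Psi$.

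\begin{mainthm}\label{thm:limits}
Every sequence of intensities tending to zero has a subsequence along which the Poisson--Voronoi tessellations of $(\X,d^N)$ converge in law. The limits are exactly the tessellations $\cV_\Psi$, where $\Psi$ is a profile of $N$. Two of them, $\cV_\Psi$ and $\cV_{\Psi'}$, have the same law if and only if $\mu_\Psi=\mu_{\Psi'}$.
\end{mainthm}

\subsection{Sides of the tessellation}
Here is our main result. In its statement the distance $d$, balls and volumes are Riemannian, and $o\in\X$ is a base point.

\begin{mainthm}\label{thm:main}
Let $d^N$ be any invariant Finsler metric on $\X$. In every IPVT of $(\X,d^N)$ the following holds almost surely.
\begin{enumerate}
\item If $q=0$, all sides are bounded.
\item If $q\ge1$, any two cells share an unbounded side $S$. There is a $q$-dimensional flat $Y$ such that $d(x,Y)=O(\log\log d(o,x))$ as $x\to\infty$ in $S$, and the accumulation set of $S$ in the visual boundary is the sphere $\vis Y$. The part of the $1$-neighborhood of $S$ lying in $B(o,R)$ has volume asymptotic to $c_SR^q$, with $0<c_S<\infty$.
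\item If $q\le1$, all connected components of all sides are bounded. If $q\ge2$, every cell has infinitely many sides with an unbounded component, and infinitely many sides without one.
\item The intersection of any three distinct cells is bounded.
\end{enumerate}
\end{mainthm}

For polyhedral norms, (1) and the first sentence of (2) are the dichotomy of \cite{DRW}. To our knowledge the other assertions are new in higher rank even for polyhedral and Riemannian metrics. For example, the unbounded sides of \cite{FMW} fall apart into bounded pieces in rank two, but some of them have unbounded components in rank at least three.

\begin{maincor}\label{cor:main}\leavevmode
\begin{enumerate}
\item If $w_0=-\mathrm{Id}$, the sides are bounded if and only if $\rho$ lies in the relative interior of a face of $B^*$ of dimension $r-1$.
\item An IPVT of $(\X,d^N)$ has the law of the Riemannian IPVT if and only if $\rho$ is an extreme point of $B^*$. This holds whenever $N$ is differentiable away from $0$, and it holds for a dense $G_\delta$ set of invariant norms.
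\item Let $\X=\X_1\times\X_2$ and $N=N_1+N_2$, for arbitrary invariant norms $N_i$. If $\max_{\{N_1\le1\}}\rho_1>\max_{\{N_2\le1\}}\rho_2$, then $q(N)=q(N_1)$.
\end{enumerate}
\end{maincor}

Thus in higher rank a Baire generic norm has unbounded sides, whereas a generic polyhedral norm has bounded sides by \cite{DRW}. Part (3) confirms the expectation stated in the last remark of \cite[Section 6]{DRW}.

\subsection{Uniqueness of the limit}
We say that \emph{the IPVT is unique} if the Poisson--Voronoi tessellations converge as the intensity tends to zero. By Theorem \ref{thm:limits} this happens exactly when all the measures $\mu_\Psi$ coincide.

\begin{mainthm}\label{thm:unique}\leavevmode
\begin{enumerate}
\item The IPVT is unique if $\dim E=0$ or $\dim E+\dim F=r-1$. It is also unique if $N$ is semialgebraic, or more generally definable in an o-minimal expansion of the real field.
\item For all integers $r_0\ge1$ and $r_2\ge0$ with $r_0+r_2<r-1$, there is a symmetric invariant norm with $\dim E=r_0$ and $\dim F=r_2$ which has a continuum of IPVTs with distinct laws.
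\end{enumerate}
In particular, the IPVT is unique for every invariant Finsler metric on $\X$ if and only if $r\le2$.
\end{mainthm}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the background. In Section \ref{sec:horo} we introduce profiles and compute their horofunctions. The key point there is Lemma \ref{lem:wide}, which explains why $E$ is the relevant face. Section \ref{sec:bis} concerns pairs of horofunctions, and Section \ref{sec:meas} computes the limiting measures. We prove Theorem \ref{thm:main} in Section \ref{sec:ipvt}. In Section \ref{sec:unique} we show that a cell determines its horofunction, and complete the proofs of the other statements.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Geometry of symmetric spaces}
We refer to \cite{Ebe}. The group $G$ is connected and semisimple, with finite center and no compact factor, and $K$ is the stabilizer of $o$. The Killing form gives the Riemannian distance $d$ and Euclidean norms $|\cdot|$ on $\fa$ and $\fa^*$. Let $\Sigma^+$ be the set of positive roots, $m_\alpha$ their multiplicities and $\fa^+$ the open Weyl chamber. Recall that $\langle\rho,\alpha\rangle>0$ for $\alpha\in\Sigma^+$, and that $w_0\rho=-\rho$. We fix a representative of $w_0$ in $K$. Let $A=\exp\fa$, let $U$ be the unipotent subgroup of the positive roots, and let $P\supset AU$ be the minimal parabolic subgroup.

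With a suitable normalization, the volume $\Leb$ of $\X$ satisfies
\begin{equation}\label{eq:polar}
\int_\X\varphi\dd\Leb=\int_K\int_\fa\varphi(ke^ao)\,e^{2\rho(a)}\Phi(a)\dd a\dd k,
\end{equation}
where $\Phi(a)=\prod_{\alpha\in\Sigma^+}\max(0,1-e^{-2\alpha(a)})^{m_\alpha}\le 1$; see \cite[Chapter I, Theorem 5.8]{Hel}.

Define $\beta\colon\X\to\fa$ by $\beta(\nu e^ao)=a$ for $\nu\in U$. This is a Riemannian submersion. If $\lambda\neq0$ is dominant, then $-\lambda\circ\beta/|\lambda|$ is the Busemann function of the ray in $Ao$ dual to $\lambda$.

\subsection{Finsler metrics}
Let $\vec d\colon\X\times\X\to\overline{\fa^+}$ be the vector-valued distance. The invariant Finsler distances are the functions $d^N=N\circ\vec d$ \cite{Pla}. Fix $\kappa$ with $N\le\kappa|\cdot|$, so that $d^N$ is $\kappa$-Lipschitz for $d$ in each variable.

By Kostant's convexity theorem \cite[Theorem 4.1]{Kos}, $\beta(y)-\beta(x)$ lies in the convex hull of $W\cdot\vec d(x,y)$. Therefore
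\begin{equation}\label{eq:kostant}
d^N(x,y)\ge N(\beta(y)-\beta(x)).
\end{equation}
It follows that $d^N(x,y)$ is the maximum of $\lambda(\beta(gy)-\beta(gx))$ over $g\in G$ and dominant $\lambda\in B^*$. In particular $d^N(\cdot,y)$ is convex along Riemannian geodesics.

We give $C(\X)$ the compact-open topology and the action $(g\cdot h)(x)=h(g^{-1}x)$. As in \cite{FMW,DRW} we put
\[
\iota_t(y)=d^N(\cdot,y)-t,\qquad m_t=\Leb\{y\mid d^N(o,y)\le t\},\qquad\mu_t=\frac1{m_t}(\iota_t)_*\Leb .
\]
The Poisson--Voronoi tessellation of intensity $1/m_t$ is the tessellation \eqref{eq:cell} of a Poisson process on $C(\X)$ with intensity $\mu_t$. The intensity $1/m_t$ decreases continuously to $0$ as $t\to\infty$.

\subsection{The Harish-Chandra function}
Let $\Xi$ be the Harish-Chandra function of $G$, and write $\Xi(go,g'o)=\Xi(g^{-1}g')$. This is a symmetric function on $\X\times\X$. The matrix coefficient of two $K$-invariant unit vectors of $L^2(G)$ is bounded by $\Xi$ \cite[Theorem 2]{CHH}. Applied to indicator functions of balls, this gives
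\begin{equation}\label{eq:balls}
\Leb\{y\mid d^N(x,y)\le t,\ d^N(x',y)\le t'\}\le\Xi(x,x')\sqrt{m_tm_{t'}} .
\end{equation}
Harish-Chandra's estimate $\Xi(e^a)\le C(1+|a|)^Ce^{-\rho(a)}$ on $\overline{\fa^+}$ \cite[Proposition 7.15]{Kna} implies
\begin{equation}\label{eq:Xi}
\Xi(x,y)\le Ce^{-\frac34\rho(\vec d(x,y))}\le Ce^{-c\,d(x,y)} .
\end{equation}

\subsection{Poisson processes and tessellations}
A Poisson process $\Pi$ with non-atomic intensity $\mu$ satisfies the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $\varphi\ge0$,
\[
\mathbb E\sum_{\mathbf h}\varphi(\mathbf h,\Pi)=\int\mathbb E\,\varphi(\mathbf h,\Pi\cup\{h_1,\dots,h_n\})\dd\mu^{\otimes n}(\mathbf h),
\]
where the sum runs over tuples $\mathbf h=(h_1,\dots,h_n)$ of distinct points of $\Pi$. So to prove that a property holds almost surely for all such tuples, it suffices to prove it for almost every fixed tuple added to $\Pi$. We also use the Harris inequality: increasing events are non-negatively correlated \cite[Theorem 20.4]{LP}.

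Following \cite{DK}, we view a tessellation as a counting measure on the space of non-empty closed subsets of $\X$ with the Fell topology. Convergence in law refers to the vague topology on these measures. In particular, cells carry no labels.

\section{Profiles and their horofunctions}\label{sec:horo}

\subsection{The support function of the face}
Fix $f\in F$. The function $\lambda\mapsto\lambda(f)$ attains its maximum over $B^*$ at $\rho$, which is in the relative interior of $E$. So it equals $1$ on $E$. Since a face is the intersection of $B^*$ with its affine span,
\begin{equation}\label{eq:E}
E=\{\lambda\in B^*\mid\lambda(f)=1,\ \lambda|_L=0\}.
\end{equation}
We also see that $\dim L=r-1-\dim E$ and $F\subset f+L$. Fix a complement $V$ of $L$ in $\fa$ containing $f$, and put
\[
Z=\R f\oplus L,\qquad\sigma(a)=\max_{\lambda\in E}\lambda(a).
\]
Then $\rho\le\sigma\le N$, and $\sigma(a+sf+\ell)=\sigma(a)+s$ for $s\in\R$ and $\ell\in L$.

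\begin{lem}\label{lem:sigma}
We have $\sigma(a)=\rho(a)$ if and only if $a\in Z$. Moreover, all $u\in V$ satisfy $\rho(u)\le2\max(\sigma(u),0)-c|u|$.
\end{lem}

\begin{proof}
As $\rho$ is in the relative interior of $E$, the equality $\sigma(a)=\rho(a)$ means that $\lambda(a)=\rho(a)$ for all $\lambda\in E$. This says that $a-\rho(a)f\in L$. The function $2\max(\sigma,0)-\rho$ is continuous, non-negative and positively homogeneous. It vanishes only where $\sigma=\rho=0$, that is, on $L$. So it is positive on the unit sphere of $V$.
\end{proof}

\subsection{Blowing up the unit ball}
For $t>0$ consider
\[
D_t=\{\ell\in L\mid N(tf+\ell)\le t+1\}.
\]
These are compact convex neighborhoods of $0$ in $L$, and they increase with $t$ by the triangle inequality.

A \emph{normalizing sequence} consists of numbers $t_n\to\infty$ and maps $T_n\in\mathrm{GL}(L)$ such that the sets $T_n^{-1}D_{t_n}$ are uniformly bounded and have inradius bounded away from $0$. Every sequence $t_n\to\infty$ is part of a normalizing sequence. Indeed, by John's theorem we can take for $T_n$ the positive definite map which sends the unit ball to a translate of the ellipsoid of maximal volume in $D_{t_n}$. The case $L=0$ is allowed, and $L$ then carries the unit point mass.

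\begin{lem}\label{lem:wide}
Every normalizing sequence satisfies $\|T_n^{-1}\|\to0$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are unit forms $\eta_n\in L^*$ with $\eta_n\circ T_n$ bounded. They are uniformly bounded on the sets $D_{t_n}$. Since these sets increase, taking a limit and rescaling gives a non-zero $\eta\in L^*$ with $|\eta|\le1$ on every $D_t$.

Let $E'=\{\lambda\in B^*\mid\lambda(f)=1\}$. As $t\to\infty$, the quantity $N(tf+\ell)-t$ tends to the directional derivative $\sigma'(\ell)=\max_{\lambda\in E'}\lambda(\ell)$, which is at least $\rho(\ell)=0$. Thus $\sigma'(\ell)<1$ implies $|\eta(\ell)|\le1$, and by homogeneity $|\eta|\le\sigma'$ on $L$. Since $\sigma'$ is the support function of the restriction of $E'$ to $L$, there are $\lambda_\pm\in E'$ with $\lambda_\pm|_L=\pm\eta$. Their midpoint belongs to $E$ by \eqref{eq:E}. As $E$ is a face, $\lambda_\pm\in E$. Hence $\eta=0$, a contradiction.
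\end{proof}

To a normalizing sequence we associate the convex functions
\[
\Psi_n(u,\ell)=N(t_nf+u+T_n\ell)-t_n,\qquad(u,\ell)\in V\times L .
\]
They are $\kappa$-Lipschitz in $u$, and $\Psi_n(u,\ell)\ge\sigma(u)$. Also $\Psi_n(0,0)=0$, and the sets $\{\Psi_n(0,\cdot)\le1\}$ are uniformly bounded. By convexity, uniformly in $n$,
\begin{equation}\label{eq:dom}
\Psi_n(u,\ell)\le R\quad\Longrightarrow\quad\sigma(u)\le R\ \text{ and }\ |\ell|\le C(1+|R|+|u|).
\end{equation}

\begin{defn}
Let $\Omega\subset L$ be non-empty, open and convex. A function $\Psi\colon V\times\Omega\to\R$ is a \emph{profile} of $N$ if, for some normalizing sequence, $\Psi_n$ tends to $\Psi$ locally uniformly on $V\times\Omega$, and to $+\infty$ pointwise outside $V\times\overline\Omega$.
\end{defn}

\begin{lem}\label{lem:compact}
Every normalizing sequence has a subsequence which defines a profile.
\end{lem}

\begin{proof}
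Take countable dense sets $V'\subset V$ and $L'\subset L$. After extraction, the sets $T_n^{-1}D_{t_n}$ contain a common ball, and $\Psi_n$ converges in $(-\infty,+\infty]$ at each point of $V'\times L'$. Finiteness of the limit at $(u,\ell)$ does not depend on $u$. Let $\Omega$ be the interior of the convex hull of those $\ell\in L'$ for which it is finite. Then $\Omega\ne\emptyset$.

By convexity the limit is finite on a dense subset of $V\times\Omega$. So $\Psi_n$ converges locally uniformly there \cite[Theorem 10.8]{Roc}. Suppose that $\ell\notin\overline\Omega$ and that a subsequence of $\Psi_n(u,\ell)$ is bounded. The same subsequence is then bounded at $(u,\ell')$ for each $\ell'$ in the convex hull of $\Omega\cup\{\ell\}$. This hull meets $L'\setminus\overline\Omega$, where the limit is infinite. This is a contradiction.
\end{proof}

From now until the end of Section \ref{sec:ipvt} we fix a profile $\Psi$ and a sequence $(t_n,T_n)$ defining it. For $\ell\in\Omega$, let $\psi_\ell\colon\fa\to\R$ be the $L$-invariant extension of $\Psi(\cdot,\ell)$, and put
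\[
v_n=v_n(\ell)=t_nf+T_n\ell\in Z .
\]
Let $\Sigma_0^+$ be the set of positive roots vanishing on $Z$.

\begin{lem}\label{lem:slice}
For every $\ell\in\Omega$, $a\in\fa$ and $s\in\R$:
\begin{enumerate}
\item[(i)] $N(v_n+a)-t_n\to\psi_\ell(a)$;
\item[(ii)] $\psi_\ell(a+sf)=\psi_\ell(a)+s$;
\item[(iii)] $\sigma(a)\le\psi_\ell(a)\le\sigma(a)+\psi_\ell(0)$;
\item[(iv)] $\alpha(v_n)\to+\infty$ for every $\alpha\in\Sigma^+\setminus\Sigma_0^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a=u+\ell'$ with $u\in V$ and $\ell'\in L$. Then $N(v_n+a)-t_n=\Psi_n(u,\ell+T_n^{-1}\ell')$, and (i) follows from Lemma \ref{lem:wide}.

With $\theta_n=1+s/t_n$, the homogeneity of $N$ gives
\[
\Psi_n(\theta_nu+sf,\theta_n\ell)=\theta_n\Psi_n(u,\ell)+s .
\]
In the limit this is (ii).

The lower bound in (iii) follows from $\Psi_n\ge\sigma$. Let $\lambda$ be a subgradient of $\psi_\ell$ at $a$. By (i), $\lambda(a')\le\psi_\ell(a+a')-\psi_\ell(a)\le N(a')$ for all $a'$, so $\lambda\in B^*$. Moreover $\lambda|_L=0$, and $\lambda(f)=1$ by (ii). Thus $\lambda\in E$ by \eqref{eq:E}, and $\psi_\ell(a)-\psi_\ell(0)\le\lambda(a)\le\sigma(a)$.

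For (iv), the reflection in $\alpha\in\Sigma^+$ sends $\rho$ to $\rho-c_\alpha\alpha$ with $c_\alpha>0$. This form lies in $B^*$, so
\begin{equation}\label{eq:root}
c_\alpha\alpha\ge\rho-N .
\end{equation}
In particular $\alpha(f)\ge0$. If $\alpha|_L=0$ and $\alpha\notin\Sigma^+_0$, then $\alpha(v_n)=t_n\alpha(f)\to+\infty$. Now suppose $\alpha|_L\ne0$. Choose a closed ball in $\Omega$ with center $\ell$ and radius $\delta>0$. For $\ell'$ in this ball, \eqref{eq:root} gives $c_\alpha\alpha(v_n(\ell'))\ge-\Psi_n(0,\ell')\ge-C$. Minimizing over $\ell'$ we get $\alpha(v_n(\ell))\ge\delta\|\alpha\circ T_n\|-C$. This tends to $+\infty$ by Lemma \ref{lem:wide}.
\end{proof}

\subsection{The horofunctions of a profile}
By Lemma \ref{lem:slice}(iv), for large $n$ the vector $v_n$ lies in $\overline{\fa^+}$, and the positive roots vanishing on it are exactly those of $\Sigma_0^+$. It therefore defines a proper parabolic subgroup $P_0=G_0U_0\supset P$, independent of $n$ and $\ell$. The Levi factor $G_0$ is the centralizer of $Z$, and the unipotent radical $U_0$ corresponds to the roots in $\Sigma^+\setminus\Sigma_0^+$. Let $K_0=K\cap G_0$. Since $G_0=K_0AK_0$, every point of $\X$ can be written $\nu ke^ao$ with $\nu\in U_0$, $k\in K_0$ and $a\in\fa$.

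For polyhedral norms, descriptions of the following kind are given in \cite{KL,HSWW,DRW}.

\begin{prop}\label{prop:horo}
For $\ell\in\Omega$, the functions $\iota_{t_n}(e^{v_n}o)$ converge in $C(\X)$ to a convex $\kappa$-Lipschitz function $H_\ell$, given by
\begin{equation}\label{eq:H}
H_\ell(\nu ke^ao)=\psi_\ell(-a).
\end{equation}
It satisfies $H_\ell\ge-\rho\circ\beta$ and $e^{sf}\cdot H_\ell=H_\ell+s$. For $p\in P_0$, the function $p\cdot H_\ell$ is invariant under $e^LU_0$, and $p\cdot H_\ell-H_\ell$ is bounded.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice}(iv), $e^{-v_n}\nu^{-1}e^{v_n}\to1$. Since $k$ fixes $e^{v_n}o$, we get
\[
d^N(\nu ke^ao,e^{v_n}o)=d^N(ke^ao,e^{v_n}o)+o(1)=N(v_n-a)+o(1).
\]
Lemma \ref{lem:slice}(i) gives pointwise convergence and \eqref{eq:H}. The convergence is locally uniform because the functions are $\kappa$-Lipschitz.

By \eqref{eq:kostant}, $d^N(x,e^{v_n}o)\ge\rho(v_n-\beta(x))=t_n-\rho(\beta(x))$, whence $H_\ell\ge-\rho\circ\beta$. Formula \eqref{eq:H} shows that $e^{sf}\cdot H_\ell=H_\ell+s$ and that $H_\ell$ is invariant under $e^LU_0$. This subgroup is normal in $P_0$, so it also fixes $p\cdot H_\ell$. Finally $e^{-v_n}pe^{v_n}$ is bounded, hence so is $d(pe^{v_n}o,e^{v_n}o)$. This proves the last assertion.
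\end{proof}

\section{Bisectors}\label{sec:bis}

Call a pair of functions \emph{generic} if it has the form
\[
(h_1,h_2)=(gp_1\cdot H_{\ell_1},\ gw_0p_2\cdot H_{\ell_2}),\qquad g\in G,\quad p_i\in P,\quad\ell_i\in\Omega .
\]
Adding constants to $h_1$ and $h_2$ preserves genericity, by Proposition \ref{prop:horo}. For $q=0$, the next statement is the proper-on-bisector property of \cite[Section 4]{DRW}. In general it says that the only failure of properness comes from a group of symmetries of the pair.

\begin{prop}\label{prop:pair}
For every generic pair $(h_1,h_2)$ there is $g\in G$ such that the flat $Y=ge^Qo$ has the following properties.
\begin{enumerate}
\item[(i)] Both functions are invariant under $ge^Qg^{-1}$, and they take the same constant value on $Y$.
\item[(ii)] The sum $h_1+h_2$ is bounded below, and $\max(h_1,h_2)\ge c\,d(\cdot,Y)-C$.
\end{enumerate}
Moreover, for the pairs $(h_1,h_2-s)$, the flats can be chosen so that the value in {\rm(i)} tends to $-\infty$ as $s\to+\infty$.
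\end{prop}

\begin{proof}
After a translation, $h_1=p_1\cdot H_{\ell_1}$ and $h_2=w_0p_2\cdot H_{\ell_2}$. By Proposition \ref{prop:horo}, $h_1$ is $e^L$-invariant and $h_2$ is $e^{w_0L}$-invariant. So both are $e^Q$-invariant. The same proposition gives $h_1+h_2\ge b-C$, where
\[
b(x)=-\rho(\beta(x))-\rho(\beta(w_0^{-1}x)).
\]
The function $b/|\rho|$ is the sum of the two Busemann functions of a regular geodesic of $Ao$. It is therefore convex and non-negative, and it vanishes exactly on the parallel set of this geodesic, which is $Ao$. It is $A$-invariant, so it has a positive minimum on $\{d(\cdot,Ao)=1\}$. Put $\bar h=\max(h_1,h_2)$. By convexity of $b$,
\begin{equation}\label{eq:offflat}
2\bar h\ge h_1+h_2\ge c\,d(\cdot,Ao)-C .
\end{equation}

On $Ao$, Proposition \ref{prop:horo} and Lemma \ref{lem:slice}(iii) give
\begin{equation}\label{eq:onflat}
h_1(e^ao)=\sigma(-a)+O(1),\qquad h_2(e^ao)=\sigma(-w_0a)+O(1).
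\end{equation}
The function $\max(\sigma(-a),\sigma(-w_0a))$ is positively homogeneous, $Q$-invariant and at least $|\rho(a)|$. If it vanishes at $a$, then $\sigma=\rho=0$ at both $-a$ and $-w_0a$, so $a\in Q$ by Lemma \ref{lem:sigma}. Hence $\bar h\ge c\,d(\cdot,e^Qo)-C$ on $Ao$. Since $\bar h$ is Lipschitz, projecting to $Ao$ gives, on all of $\X$,
\[
\bar h\ge c\,d(\cdot,e^Qo)-C\,d(\cdot,Ao)-C .
\]
Adding a large multiple of \eqref{eq:offflat} proves (ii) for the flat $e^Qo$, and thus for each parallel flat $e^ae^Qo$.

By \eqref{eq:onflat}, at the point $e^{tf}o$ with $t\ge 0$ we have $h_1=-t+O(1)$ and $h_2\ge t-C$. At $e^{tw_0f}o$ the roles are exchanged. So $h_1=h_2$ at some point $e^ao$, and we take $g=e^a$. Finally, for large $s$ the equation $h_2-h_1=s$ has a solution $e^{t(s)f}o$ with $t(s)\ge0$. Necessarily $t(s)\to\infty$, so the value of $h_1$ at this point tends to $-\infty$.
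\end{proof}

\section{Measures on the space of horofunctions}\label{sec:meas}

\subsection{Computation of the limits}
Let $\Phi_0(u)=\prod_{\alpha\in\Sigma_0^+}\max(0,1-e^{-2\alpha(u)})^{m_\alpha}$, a $Z$-invariant function. We define a measure on $C(\X)$ by
\begin{equation}\label{eq:mu}
\int\varphi\dd\mu_\Psi=\frac1{c_\Psi}\int_K\int_V\int_\Omega\varphi(ke^u\cdot H_\ell)\,e^{2\rho(u)}\Phi_0(u)\dd\ell\dd u\dd k,
\end{equation}
where $c_\Psi=\int_{\{\Psi\le0\}}e^{2\rho(u)}\Phi_0(u)\dd\ell\dd u$. This constant is finite by \eqref{eq:dom} and Lemma \ref{lem:sigma}. It is positive by Lemma \ref{lem:slice}(ii).

Since $(ke^u\cdot H_\ell)(o)=\Psi(u,\ell)$, we have $\mu_\Psi\{h(o)\le0\}=1$. The substitution $u\mapsto u+sf$ shows that
\begin{equation}\label{eq:homog}
\mu_\Psi(\cU+s)=e^{2s}\mu_\Psi(\cU)
\end{equation}
for Borel sets $\cU$. Thus, in the coordinates $h-h(o)$ and $s=h(o)$, the measure $\mu_\Psi$ is the product of a probability measure and $2e^{2s}\dd s$.

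For almost all $k_1,k_2\in K$, the element $k_1^{-1}k_2$ lies in the open Bruhat cell $Pw_0P$. Hence $\mu_\Psi\otimes\mu_\Psi$-almost every pair is generic.

\begin{thm}\label{thm:measure}
For every $R\in\R$, the restrictions of $\mu_{t_n}$ to $\{h(o)\le R\}$ converge weakly to the restriction of $\mu_\Psi$. In particular $\mu_\Psi$ is $G$-invariant, and $m_{t_n+R}/m_{t_n}\to e^{2R}$.
\end{thm}

The proof follows the computation of \cite[Section 5]{DRW}, which corresponds to the choice $T_n=t_n\mathrm{Id}$. See also \cite{Mau} for balls defined by matrix norms.

\begin{proof}
Let $\varphi$ be bounded and continuous on $C(\X)$. Substituting $a=v_n(\ell)+u$ in \eqref{eq:polar} gives
\begin{multline*}
\frac{m_{t_n}}{e^{2t_n}|\det T_n|}\int_{\{h(o)\le R\}}\varphi\dd\mu_{t_n}\\
=\int_K\int_{\{\Psi_n\le R\}}\varphi\bigl(ke^u\cdot\iota_{t_n}(e^{v_n}o)\bigr)\,e^{2\rho(u)}\Phi(v_n+u)\dd\ell\dd u\dd k .
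\end{multline*}
By \eqref{eq:dom} and Lemma \ref{lem:sigma}, the integrand is dominated by a multiple of $e^{-c|u|}$ on a set of the form $\{|\ell|\le C(1+|u|)\}$, and it vanishes elsewhere.

The set $V\times\partial\Omega$ is null, and so is $\{\Psi=R\}$ by Lemma \ref{lem:slice}(ii). Hence the indicator of $\{\Psi_n\le R\}$ tends almost everywhere to that of $\{\Psi\le R\}$. For $\ell\in\Omega$ we have $\Phi(v_n+u)\to\Phi_0(u)$ by Lemma \ref{lem:slice}(iv), and $\iota_{t_n}(e^{v_n}o)\to H_\ell$. So the right-hand side tends to $c_\Psi\int_{\{h(o)\le R\}}\varphi\dd\mu_\Psi$. The case $\varphi=1$, $R=0$ shows that the factor on the left tends to $c_\Psi$, which proves the convergence.

Each $g\in G$ changes the value at $o$ of a $\kappa$-Lipschitz function by a bounded amount, so the invariance of $\mu_{t_n}$ passes to the limit. The last assertion is the case $\varphi=1$.
\end{proof}

\subsection{Decay of correlations}
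Write $\mu=\mu_\Psi$ and $\cA(x,s)=\{h\mid h(x)<s\}$, so that $\mu(\cA(x,s))=e^{2s}$.

\begin{lem}\label{lem:corr}
For all $x,x'\in\X$ and $s,s'\in\R$,
\[
\mu\bigl(\cA(x,s)\cap\cA(x',s')\bigr)\le e^{s+s'}\,\Xi(x,x').
\]
Consequently $\mu(\cU\cap g\cU)\to0$ as $g\to\infty$ whenever $\mu(\cU)<\infty$, and the action of $G$ on the Poisson process with intensity $\mu$ is mixing.
\end{lem}

\begin{proof}
By \eqref{eq:balls}, the $\mu_t$-measure of the intersection is at most $\Xi(x,x')\sqrt{m_{t+s}m_{t+s'}}/m_t$. The intersection is open and contained in some $\{h(o)\le R\}$, so Theorem \ref{thm:measure} gives the inequality. Up to an arbitrarily small measure, $\cU$ is contained in some $\cA(o,s)$. This gives the second assertion.

Every event is approximated by events depending only on the points in a set $\cU$ of finite measure. The probability that $\cU\cap g\cU$ contains a point tends to $0$, and the process is independent on disjoint sets. Mixing follows.
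\end{proof}

In \cite{FMW,DRW} mixing is obtained from theorems of Howe--Moore type. We need the explicit rate for parts (3) and (4) of Theorem \ref{thm:main}.

\section{Ideal Poisson--Voronoi tessellations}\label{sec:ipvt}

Let $\Pi$ be a Poisson process with intensity $\mu=\mu_\Psi$, and put $M(x)=\min_{h\in\Pi}h(x)$. This is a $\kappa$-Lipschitz function with $G$-invariant law, and
\begin{equation}\label{eq:void}
\PP(M(x)\ge s)=\exp(-e^{2s}).
\end{equation}
A \emph{net} in a subset of $\X$ is a maximal $1$-separated subset. A net has at most $Ce^{CR}$ points in any ball of radius $R$.

\subsection{Convergence of the tessellations}
The passage from functions to cells is that of \cite[Theorem 2.3]{DCELU} and \cite{DK}. We recall it, and check the non-degeneracy condition that it requires.

\begin{prop}\label{prop:conv}
Almost surely the cells of $\cV_\Psi$ form a locally finite cover of $\X$, and the sides have empty interior. The Poisson--Voronoi tessellations of intensity $1/m_{t_n}$ converge in law to $\cV_\Psi$.
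\end{prop}

\begin{proof}
The values at $o$ of the points of $\Pi$ are distinct and can be listed as $h_1(o)<h_2(o)<\cdots$, tending to infinity. If $\cC_{h_i}$ meets $B(o,R)$, then $h_i(o)\le h_1(o)+2\kappa R$. This gives local finiteness.

The cell of a function $h+s$ added to $\Pi$ is $\{h-M\le-s\}$. The continuous function $h-M$ takes only countably many values at its local minima. So, for all but countably many $s$, this cell is the closure of $\{h-M<-s\}$. Put $\phi_i=h_i-\min_{j\ne i}h_j$. By the product form of $\mu$ and the Mecke formula, almost surely
\begin{equation}\label{eq:nondeg}
\cC_{h_i}=\{\phi_i\le0\}=\overline{\{\phi_i<0\}}\qquad\text{for all }i.
\end{equation}
In particular the sides have empty interior.

Order in the same way the points $h_i^n$ of a Poisson process with intensity $\mu_{t_n}$. By Theorem \ref{thm:measure}, the sequence $(h_i^n)_i$ converges in law to $(h_i)_i$. By Skorokhod's theorem we may assume that it converges almost surely. The first paragraph then shows that, on each ball, only a bounded set of indices matters for large $n$. Hence $\phi_i^n\to\phi_i$ locally uniformly. By \eqref{eq:nondeg}, $\{\phi_i^n\le0\}\to\{\phi_i\le0\}$ in the Fell topology, and the counting measures converge vaguely.
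\end{proof}

Together with Lemma \ref{lem:compact}, this proves the first two assertions of Theorem \ref{thm:limits}. It therefore suffices to prove Theorem \ref{thm:main} for $\cV_\Psi$.

\subsection{Size of the sides}\label{subsec:size}
If $h_1,h_2$ are added to $\Pi$, the side between their cells is
\[
S=S(h_1,h_2)=\{x\in\X\mid h_1(x)=h_2(x)\le M(x)\}.
\]
By the Mecke formula it suffices to study $S$ for a fixed generic pair. We combine a Borel--Cantelli argument, as in \cite[Section 6]{DRW}, with mixing along the stabilizer of the pair, as in \cite[Section 6]{FMW}.

By invariance we may assume that $g=1$ in Proposition \ref{prop:pair}. Identify $Y=e^Qo$ and $Q$ isometrically with $\R^q$. Let $\pi\colon\X\to Y$ be the nearest-point projection, which is $1$-Lipschitz and $e^Q$-equivariant. For $z\in\Z^q$ consider the slab
\[
X_z=\pi^{-1}\bigl(z+[-\tfrac12,\tfrac12)^q\bigr).
\]
Let $\cN_0$ be a net in $X_0$ and $\cN_z=e^z\cN_0$. Put $\bar h=\max(h_1,h_2)$. We have
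\begin{equation}\label{eq:near}
d(x,S)\le1\quad\Longrightarrow\quad M(x)\ge\bar h(x)-2\kappa .
\end{equation}
By \eqref{eq:void} and Proposition \ref{prop:pair}(ii), it follows that
\begin{equation}\label{eq:tail}
\PP\bigl(d(x,S)\le1\bigr)\le\exp\bigl(-ce^{c\,d(x,Y)}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
On $X_0$ we have $d(x,Y)\ge d(o,x)-\sqrt q$, so \eqref{eq:tail} is summable over $\cN_0$. By the Borel--Cantelli lemma and invariance, almost surely
\begin{equation}\label{eq:slab}
S\cap X_z\text{ is bounded for every }z\in\Z^q .
\end{equation}
If $q=0$ then $X_0=\X$, and (1) is proved.

Let $q\ge1$. Consider the event that, for some $|z|\le2^n$, the set $S\cap X_z$ contains a point at distance at least $C_1\log n$ from $Y$. By \eqref{eq:tail} its probability is at most
\[
C2^{nq}\sum_{j\ge C_1\log n-2}e^{Cj}\exp(-ce^{cj}).
\]
This is summable in $n$ if $C_1$ is large. With \eqref{eq:slab}, we obtain that almost surely
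\begin{equation}\label{eq:loglog}
d(x,Y)=O(\log\log|\pi(x)|)\qquad\text{as }x\to\infty\text{ in }S .
\end{equation}
Since $|\pi(x)|\le d(o,x)$, this is the stated bound. It shows that $S$ can accumulate only on $\vis Y$.

Conversely, $\PP(o\in S)=\PP(M(o)\ge h_1(o))>0$. Each $e^z$ with $z\in\Z^q\setminus\{0\}$ fixes $h_1$ and $h_2$, and acts ergodically on $\Pi$ by Lemma \ref{lem:corr}. So almost surely $e^{nz}o\in S$ for infinitely many $n\ge1$. Rational directions are dense, so $S$ accumulates on all of $\vis Y$. In particular $S$ is unbounded.

Let $S^+$ be the $1$-neighborhood of $S$. The variables $\Leb(S^+\cap X_z)$ form a stationary ergodic field on $\Z^q$. Their mean is finite by \eqref{eq:tail}, and positive because $\PP(o\in S)>0$. By the pointwise ergodic theorem for balls in $\Z^q$, their sum over $|z|\le R$ is almost surely asymptotic to $c_SR^q$, with $0<c_S<\infty$. By \eqref{eq:loglog}, $d(o,x)/|\pi(x)|\to1$ as $x\to\infty$ in $S^+$. So $\Leb(S^+\cap B(o,R))$ has the same asymptotics.
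\end{proof}

\subsection{Connected components of the sides}
We keep the notation of Section \ref{subsec:size}. Two points of $\Z^q$ are \emph{$*$-adjacent} if they are at $\ell^\infty$-distance $1$.

\begin{lem}\label{lem:line}
If $q=1$ and $(h_1,h_2)$ is generic, then almost surely all components of $S(h_1,h_2)$ are bounded.
\end{lem}

\begin{proof}
By \eqref{eq:slab}, there is $R$ such that $S\cap X_0\subset B(o,R)$ with positive probability. The event $M(o)<h_1(o)-2\kappa R$ also has positive probability, and it implies $S\cap B(o,R)=\emptyset$. Both events are increasing in $\Pi$. By the Harris inequality, $\PP(S\cap X_0=\emptyset)>0$. By ergodicity, almost surely $S\cap X_z=\emptyset$ for infinitely many positive and infinitely many negative $z$. Each component of $S$ thus lies in finitely many slabs, and is bounded by \eqref{eq:slab}.
\end{proof}

For $q\ge2$ the answer depends on the pair. Both cases are Peierls arguments.

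\begin{lem}\label{lem:sub}
Let $q\ge2$ and let $(h_1,h_2)$ be generic. For every sufficiently large $s$, almost surely all components of $S(h_1,h_2+s)$ are bounded.
\end{lem}

\begin{proof}
Write $S_s=S(h_1,h_2+s)$ and $\bar h_s=\max(h_1,h_2+s)$, and keep the slabs of the pair $(h_1,h_2)$. The function $\bar h_s$ is $e^Q$-invariant. For $s\ge0$, Proposition \ref{prop:pair}(ii) gives
\begin{equation}\label{eq:hs}
\bar h_s\ge\tfrac12\bar h+\tfrac14(h_1+h_2+s)\ge c\,d(\cdot,Y)+\tfrac s4-C .
\end{equation}
In particular \eqref{eq:slab} holds for $S_s$.

Take distinct $z_1,\dots,z_n\in\Z^q$ and points $x_i\in\cN_{z_i}$. Put $s_i=\bar h_s(x_i)-2\kappa$ and $\cA_i=\cA(x_i,s_i)$. Since $d(x_i,x_j)\ge|z_i-z_j|-\sqrt q$, the bound \eqref{eq:Xi} gives $\sum_j\Xi(x_i,x_j)\le C_0$, with $C_0$ independent of all choices. By Lemma \ref{lem:corr},
\[
\sum_{i,j}\mu(\cA_i\cap\cA_j)\le\sum_{i,j}\Xi(x_i,x_j)e^{s_i+s_j}\le C_0\sum_ie^{2s_i}.
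\]
The Cauchy--Schwarz inequality, applied to the sum of the indicators of the $\cA_i$, now gives $\mu(\bigcup_i\cA_i)\ge C_0^{-1}\sum_ie^{2s_i}$.

If $S_s$ meets every $X_{z_i}$, then by \eqref{eq:near} the process $\Pi$ avoids $\bigcup_i\cA_i$ for some choice of the $x_i$. Summing over these choices, the probability that $S_s$ meets every $X_{z_i}$ is at most $p(s)^n$, where
\[
p(s)=\sum_{x\in\cN_0}\exp\bigl(-C_0^{-1}e^{2\bar h_s(x)-4\kappa}\bigr).
\]
By \eqref{eq:hs}, $p(s)<3^{-q}$ for large $s$. There are at most $3^{qn}$ self-avoiding $*$-paths with $n$ vertices and a given origin. So almost surely all $*$-components of $\{z\mid S_s\cap X_z\ne\emptyset\}$ are finite. The indices of the slabs met by a connected set are $*$-connected, and we conclude by \eqref{eq:slab}.
\end{proof}

The next proof uses the chain-counting argument for subcritical Boolean models, see \cite{MR}.

\begin{lem}\label{lem:super}
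Let $q\ge2$ and let $(h_1,h_2)$ be generic. For every sufficiently large $s$, almost surely $S(h_1,h_2-s)$ has an unbounded component.
\end{lem}

\begin{proof}
By the last assertion of Proposition \ref{prop:pair}, it suffices to prove the following. If the constant value of a generic pair on its flat $Y$ is below a threshold independent of the pair, then almost surely its side $S$ has an unbounded component.

Denote this value by $b-\kappa$, and consider a copy of $\Z^2$ in $Y\simeq\R^q$. Call $z\in\Z^2$ \emph{closed} if $M(z)<b$, and \emph{open} otherwise. The unit ball of $Y$ around an open site is contained in $S$. So it is enough to find an infinite nearest-neighbor cluster of open sites.

Write $z\leftrightarrow z'$ if $z$ and $z'$ are joined by a $*$-path of closed sites. In that case there are distinct $k_1,\dots,k_n\in\Pi$ and sites $x_i,y_i$ with
\[
k_i\in\cA(x_i,b)\cap\cA(y_i,b),\qquad x_1=z,\qquad y_n=z',
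\]
such that $x_{i+1}$ is $*$-adjacent to $y_i$. Indeed, choose $k_i$ with $k_i(x_i)<b$, let $y_i$ be the last site of the path where $k_i<b$, and let $x_{i+1}$ be the next site. The Mecke formula and Lemma \ref{lem:corr} give, for $\delta>0$,
\[
e^{\delta|z-z'|}\,\PP(z\leftrightarrow z')\le\sum_{n\ge1}\Bigl(8e^{2\delta}e^{2b}\sum_{y\in\Z^2}e^{\delta|y|}\,\Xi(0,y)\Bigr)^n=:\epsilon(b).
\]
By \eqref{eq:Xi} we can fix $\delta$ so that the inner sum converges. Then $\epsilon(b)\to0$ as $b\to-\infty$.

If $0$ is not in an infinite open cluster, then either $0$ is closed or it is surrounded by a closed $*$-circuit. In both cases $(-i,0)\leftrightarrow(j,0)$ for some $i,j\ge0$. This has probability at most $\epsilon(b)\sum_{i,j\ge0}e^{-\delta(i+j)}$, which is less than $1$ when $b$ is sufficiently negative. An infinite open cluster then exists with positive probability, and hence almost surely by ergodicity.
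\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The case $q\le1$ follows from (1) and Lemma \ref{lem:line}. Let $q\ge2$. Let $\cU^+(h_1)$, respectively $\cU^-(h_1)$, be the set of $h_2$ such that $S(h_1,h_2)$ has an unbounded component with probability $1$, respectively $0$.

For almost every $h_1$, Lemmas \ref{lem:sub} and \ref{lem:super} show that the translates of either set by integer constants cover almost all of $C(\X)$. By \eqref{eq:homog}, both sets have positive measure. They are invariant under the stabilizer of $h_1$, which contains a conjugate of $U_0$ and so is not compact. By Lemma \ref{lem:corr}, both have infinite measure.

We now apply the Mecke formula twice. Almost surely, for every $h_1\in\Pi$, both sets $\cU^\pm(h_1)$ contain infinitely many points of $\Pi$. Also, almost surely, for all distinct $h_1,h_2\in\Pi$ with $h_2\in\cU^\pm(h_1)$, the side $\cC_{h_1}\cap\cC_{h_2}$ has the corresponding type.
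\end{proof}

\subsection{Intersections of three cells}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Fix $s\in\Z$. For $x\in\X$, let $n(x)$ be the number of triples of distinct points $h_1,h_2,h_3\in\Pi\cap\cA(o,s)$ whose cells all meet the closed ball $B(x,1)$. Such a triple satisfies $h_i(x)\le M(x)+2\kappa$. Let $j\ge0$ be the least integer such that all three functions belong to $\cA(x,j)$. If $j\ge1$, then $M(x)\ge j-1-2\kappa$. The Mecke formula, Lemma \ref{lem:corr} and \eqref{eq:void} give
\[
\mathbb E\,n(x)\le e^{3s}\,\Xi(o,x)^3\Bigl(1+\sum_{j\ge1}e^{3j}\exp\bigl(-e^{2(j-1-2\kappa)}\bigr)\Bigr).
\]
By \eqref{eq:Xi} this is at most $Ce^{3s}e^{-\frac94\rho(\vec d(o,x))}$. By \eqref{eq:polar} the last function is integrable on $\X$, and hence summable over a net. So almost surely $n(x)=0$ for all but finitely many points $x$ of the net. Every triple lies in some $\cA(o,s)$, and the claim follows.
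\end{proof}

\section{Uniqueness and non-uniqueness}\label{sec:unique}

\subsection{A cell determines its horofunction}
To tell two tessellations apart, we recover the functions from the unlabeled cells. For a closed set $\cC\subset\X$, let $P_\cC$ be the stabilizer in $G$ of its accumulation set in $\vis\X$.

\begin{prop}\label{prop:rigid}
Let $\Pi$ be a Poisson process with intensity $\mu_\Psi$. Almost surely the following holds for every $h\in\Pi$, with $\cC=\cC_h$. The group $P_\cC$ is a proper parabolic subgroup. If $\mathfrak u_\cC$ is the Lie algebra of its unipotent radical, then for almost every $(\zeta,x)\in\mathfrak u_\cC\times\X$,
\begin{equation}\label{eq:recover}
\lim_{n\to\infty}\frac1n\,\#\{1\le j\le n\mid e^{j\zeta}x\in\cC\}=\exp\bigl(-e^{2h(x)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
By the Mecke formula and invariance, we may take $h=H_\ell$ and $\cC=\{h\le M\}$. Let $\Lambda\subset\vis\X$ be the set of endpoints of rays along which $h$ is bounded above. By convexity, $\xi\in\Lambda$ if and only if $h\le h(o)$ on the ray from $o$ to $\xi$. So $\Lambda$ is closed. We claim that almost surely the accumulation set of $\cC$ is $\Lambda$.

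Let $\gamma$ be the ray from $o$ to a point of $\Lambda$. The unit transvection along $\gamma$ acts ergodically on $\Pi$. So almost surely $M(\gamma(n))\ge h(o)\ge h(\gamma(n))$ for infinitely many $n$. Using a countable dense subset of $\Lambda$, we get one inclusion. For the other, \eqref{eq:void} and the Borel--Cantelli lemma on a net show that almost surely $M(x)-\log(2+d(o,x))$ is bounded above. So if $x_n\in\cC$ tends to $\xi\in\vis\X$, then $\limsup h(x_n)/d(o,x_n)\le0$. By convexity $\xi\in\Lambda$. This proves the claim.

By Proposition \ref{prop:horo}, $\Lambda$ is $P_0$-invariant. It contains the endpoint of the ray $e^{tf}o$. It does not contain the endpoint of $e^{tw_0f}o$, since $h(e^{tw_0f}o)\ge t$. Hence $P_\cC$ is almost surely a fixed proper subgroup of $G$ containing $P_0$. It is therefore parabolic, and its unipotent radical is non-trivial and contained in $U_0$.

For $\zeta\in\mathfrak u_\cC\setminus\{0\}$, the element $e^\zeta$ thus fixes $h$, and it acts ergodically on $\Pi$ by Lemma \ref{lem:corr}. For each $(\zeta,x)$, Birkhoff's theorem and \eqref{eq:void} give \eqref{eq:recover} almost surely. We conclude by Fubini's theorem.
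\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:limits}]
Let $\Psi,\Psi'$ be profiles, possibly of two different norms, such that $\cV_\Psi$ and $\cV_{\Psi'}$ have the same law. All the spaces involved are standard Borel, so we can couple the two Poisson processes $\Pi,\Pi'$ in such a way that their tessellations coincide. By Proposition \ref{prop:rigid}, almost surely every cell is non-empty and determines its continuous function through \eqref{eq:recover}. This rule depends neither on the profile nor on the norm. Hence $\Pi=\Pi'$ almost surely, and $\mu_\Psi=\mu_{\Psi'}$. The converse is clear.
\end{proof}

\subsection{Norms with a unique limit}

\begin{proof}[Proof of Theorem \ref{thm:unique}(1)]
It suffices to find one measure $\mu$ such that every sequence $t_n\to\infty$ has a subsequence which, for some choice of $T_n$, defines a profile with $\mu_\Psi=\mu$.

Suppose that $E=\{\rho\}$. Then $V=\R f$, $U_0=U$ and $H_\ell=-\rho\circ\beta+\psi_\ell(0)$. So $\mu_\Psi$ is the image of $\mathrm dk\otimes2e^{2s}\dd s$ under
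\begin{equation}\label{eq:riem}
(k,s)\longmapsto k\cdot(-\rho\circ\beta)+s .
\end{equation}
This measure depends neither on $\Psi$ nor on $N$.

Suppose that $\dim E+\dim F=r-1$, so that $F-f$ has non-empty interior in $L$. The sets $t^{-1}D_t=\{\ell\mid N(f+\ell)\le1+1/t\}$ contain $F-f$ and are uniformly bounded for $t\ge1$. We may thus take $T_n=t_n\mathrm{Id}$. Then $\Psi_n(0,\ell)=t_n(N(f+\ell)-1)$ vanishes on $F-f$ and tends to infinity elsewhere. So $\Omega$ is the interior of $F-f$, and $\psi_\ell=\sigma$ by Lemma \ref{lem:slice}(iii). The profile does not depend on the sequence.

Finally, suppose that $N$ is definable. Let $T(t)$ be the positive definite map given by the ellipsoid of maximal volume in $D_t$. This ellipsoid is unique and is characterized by a first-order formula, so $T(t)$ is definable in $t$. For each $(u,\ell)$, the definable function $t\mapsto N(tf+u+T(t)\ell)-t$ is eventually monotone, by the monotonicity theorem \cite[Chapter 3]{vdD}. It therefore has a limit in $(-\infty,+\infty]$. So all the profiles obtained with $T_n=T(t_n)$ coincide.
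\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $w_0=-\mathrm{Id}$, then $q=\dim L=r-1-\dim E$. This gives (1).

The form $\rho$ is extreme in $B^*$ exactly when $E=\{\rho\}$. This holds for the Riemannian norm $|\rho|\,|\cdot|$, and by \eqref{eq:riem} all such norms have the same IPVT. Conversely, suppose that $\cV_\Psi$ has this law. By the proof of Theorem \ref{thm:limits}, $\mu_\Psi$ is the measure given by \eqref{eq:riem}. So some $H_\ell$ is $|\rho|$-Lipschitz, and Lemma \ref{lem:slice}(iii) gives $\sigma\le|\rho|\,|\cdot|$. Thus $E$ lies in the Euclidean ball of radius $|\rho|$. As $\rho$ is an extreme point of this ball, $E=\{\rho\}$.

If $N$ is differentiable at $f$, then $E=\{\rho\}$ by \eqref{eq:E}. Invariant norms which are differentiable away from $0$ are dense, as one sees by adding a small Euclidean ball to $B$ and rescaling. For each $j\geq 1$, the norms for which $B^*$ contains a segment of length $1/j$ with midpoint $\rho$ form a closed set. This proves (2).

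In (3), scale $N$ so that $\max_{\{N_1\le1\}}\rho_1=1$. Then $B^*=B_1^*\times B_2^*$, and $\rho_2$ is interior to $B_2^*$. So $E=E_1\times B_2^*$ and $L=L_1\times\{0\}$, where $E_1$ and $L_1$ are associated with $N_1$.
\end{proof}

\subsection{Norms with a continuum of limits}
We now construct unit balls whose shape near $F$ changes from one scale to the next.

\begin{proof}[Proof of Theorem \ref{thm:unique}(2)]
Put $r_1=r-1-r_0-r_2\ge1$. Let $f\in\fa^+$ be the vector orthogonal to $\ker\rho$ with $\rho(f)=1$. The orthogonal involution $-w_0$ fixes $f$. Using an eigenbasis, choose an orthogonal decomposition $\ker\rho=V_0\oplus L_1\oplus L_2$ into $w_0$-invariant subspaces of dimensions $r_0,r_1,r_2$. Write $a=\rho(a)f+a_0+a_1+a_2$ accordingly. For small $\epsilon>0$ define
\[
N_0(a)=\rho(a)+\epsilon\max\Bigl\{|a_0|,\ \sup_{i\ge1}\Bigl(\frac{|a_1|}{i!}-\frac{\rho(a)}{(i!)^2}\Bigr),\ |a_2|-\epsilon\rho(a)\Bigr\},
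\]
and let $N(a)=\max_{w\in W}N_0(wa)$.

\medskip
\emph{The norm and its faces.}
The function $N_0$ is the support function of the compact set $\Gamma$ consisting of the forms
\[
\rho+\epsilon\eta_0,\qquad\Bigl(1-\frac\epsilon{(i!)^2}\Bigr)\rho+\frac\epsilon{i!}\eta_1,\qquad(1-\epsilon^2)\rho+\epsilon\eta_2 ,
\]
where $\eta_0,\eta_1,\eta_2$ are dual to vectors of length at most $1$ in $V_0,L_1,L_2$. Fix $\epsilon$ so small that all these forms are strictly dominant, and that the closed $\epsilon$-ball around $f$ lies in $\fa^+$. Then $N=N_0$ on $\overline{\fa^+}$.

Since $N\ge\max_{w}w\rho$, the function $N$ is an invariant norm. It is symmetric because $N_0$ is invariant under $-w_0$. We have $N\ge\rho$ and $N(f)=1$, so $N$ is normalized. The formula for $N_0$ gives $F=f+\{a_2\in L_2\mid|a_2|\le\epsilon\}$. The dual ball is the convex hull of $W\Gamma$, and the only elements of $W\Gamma$ equal to $1$ at $f$ are the forms $\rho+\epsilon\eta_0$. These forms therefore make up a face, a ball centered at $\rho$, which is $E$. Thus $\dim E=r_0$, $\dim F=r_2$ and $L=L_1\oplus L_2$. We take $V=\R f\oplus V_0$.

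\medskip
\emph{The profiles.}
Fix $\tau>0$ and put
\[
t_n=\frac{\tau(n!)^2}\epsilon,\qquad T_n(\ell_1+\ell_2)=\frac{n!}\epsilon\,\ell_1+\epsilon t_n\ell_2 .
\]
For $a=t_nf+u+T_n\ell$, the quantity $N_0(a)-t_n$ equals
\[
\rho(u)+\max\Bigl\{\epsilon|u_0|,\ \sup_{i\ge1}\bigl(x_i|\ell_1|-x_i^2\tau_n\bigr),\ \epsilon^2\bigl(t_n(|\ell_2|-1)-\rho(u)\bigr)\Bigr\},
\]
where $x_i=n!/i!$ and $\tau_n=\tau+\epsilon\rho(u)/(n!)^2\to\tau$. We have $x_n=1$, while $x_i\ge n$ for $i<n$ and $x_i\le1/n$ for $i>n$. So the supremum tends to $\max(|\ell_1|-\tau,0)$, locally uniformly. The last term tends to $-\infty$ if $|\ell_2|<1$, and to $+\infty$ if $|\ell_2|>1$.

We always have $N\ge N_0$. If $|\ell_2|<1$, then $a/t_n\to f+\epsilon\ell_2\in\fa^+$, so $N(a)=N_0(a)$ for large $n$. It follows that, for large $n$, the set $T_n^{-1}D_{t_n}$ contains the ball of radius $1/2$ and lies in $\{|\ell_1|\le1+\tau,\ |\ell_2|\le2\}$. Hence $(t_n,T_n)$ is a normalizing sequence, and it defines the profile
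\[
\Psi^\tau(u,\ell)=\rho(u)+\max\bigl(\epsilon|u_0|,\ |\ell_1|-\tau\bigr),\qquad\Omega=\{|\ell_2|<1\}.
\]

\medskip
\emph{The measures differ.}
As $f$ is regular, $\Sigma_0^+=\emptyset$. So $\Phi_0=1$, and $h=ke^u\cdot H_\ell$ is given by $h(kx)=\psi_\ell(u-\beta(x))$. For almost every $(u,\ell)$, the Riemannian gradient of $h$ at $o$ exists. Its norm is $|\rho|$ if $|\ell_1|-\tau>\epsilon|u_0|$, and it is $\sqrt{|\rho|^2+\epsilon^2}$ otherwise. We compute
\[
\theta(\tau)=\mu_{\Psi^\tau}\{h\mid h(o)\le0,\ |\nabla h(o)|=|\rho|\}.
\]
Put $s=\max(\epsilon|u_0|,|\ell_1|-\tau)$. Integrating \eqref{eq:mu} over $\rho(u)\le-s$ leaves a weight proportional to $e^{-2s}$. The volume of the set of $(u_0,\ell_1)$ where the maximum is at most $s$ is proportional to $s^{r_0}(s+\tau)^{r_1}$. The part of its derivative coming from $\{|\ell_1|-\tau>\epsilon|u_0|\}$ is $r_1s^{r_0}(s+\tau)^{r_1-1}$. Therefore
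\[
\theta(\tau)=\frac{r_1\int_0^\infty e^{-2s}s^{r_0}(s+\tau)^{r_1-1}\dd s}{2\int_0^\infty e^{-2s}s^{r_0}(s+\tau)^{r_1}\dd s}.
\]
This function is continuous and satisfies $0<\theta(\tau)\le r_1/(2\tau)$. So it takes a continuum of values. By Theorem \ref{thm:limits}, distinct values give IPVTs with distinct laws.
\end{proof}

If $r\le2$, then $\dim E$ equals $0$ or $r-1$, so part (1) of Theorem \ref{thm:unique} applies to every norm. If $r\ge3$, part (2) applies with $r_0=1$ and $r_2=0$. This proves the last assertion of the theorem.

\end{document}
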